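\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\begin{document}

\begin{center}
{\LARGE\bf Exact Relaxation Laws of the Quasiclassical\\[2mm]
Two-level System With Dissipation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A two-level system in a classical oscillator bath with spectral density
$\sim\omega^s$ is treated without adiabatic or Markov approximation. Its
long-time behavior is derived rigorously on both sides of the broken symmetry
threshold and at the threshold itself. At the threshold a polarized bath gives
the decay $t^{-s/3}$ for $s<2$, $s\ne1$. An unpolarized bath gives, for almost
every initial state, $t^{s-1}$ for $s<2/3$, $t^{-1/3}(\ln t)^{-1/2}$ for
$s=2/3$, $t^{-s/2}$ for $2/3<s\le1$, and oscillations with envelope
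$t^{-1/(s-1)}$ for $s>2$. All amplitudes except that of $t^{s-1}$ are obtained
explicitly.
\end{abstract}

\section{Introduction}

The competition between tunneling and localization in a dissipative
environment is usually discussed within the spin-boson model \cite{Le}. Ge and
Wang \cite{GW} studied its quasiclassical version, in which classical
oscillators are driven by $S(t)=\langle\sigma_3\rangle$. They found two
localized ground states above a threshold coupling and showed their linear
stability when the acceleration of the oscillators is neglected. From a
memoryless Ohmic limit they argued qualitatively that the motion ends in a
ground state. At the threshold their linearization is inconclusive. Goudon and
Rota Nodari \cite{GR} have since given a rigorous spectral and orbital
stability analysis of a closely related two-state system.

Critical relaxation with memory has been studied by scaling and
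renormalization methods \cite{BCG} and through scalar model equations. Vergara
and Zacher \cite{VZ} proved upper and lower bounds of order $t^{-s/p}$ for
positive solutions of $\partial_t^s(y-y_0)+y^p=0$ with $s<1$. The competition
of linear, logarithmic and nonlinear regimes appears in the asymptotic
analysis of nonlinear Abel equations \cite{HO}. Those equations have a
comparison principle. The two-level system has none, and $S$ may change sign
many times. In this paper we determine the asymptotics of the full dynamics,
with no smallness condition on the initial state.

We set $\hbar$ and the level splitting $\Delta$ equal to 1 and write the
spectral density as
\[
\rho(\omega)=\frac{q_0^2J(\omega)}{\pi\omega}=\omega^{s-1}f(\omega),\qquad
\kappa=\int_0^\infty\rho\,d\omega,\qquad s>0 .
\]
The cutoff $f$ is any positive smooth function on $[0,\infty)$ that decreases
rapidly with all its derivatives. The broken symmetry condition of \cite{GW}
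is $\kappa>1$. The bath starts at rest, in equilibrium with the population
$\mu=\lambda S(0)$, where $\lambda\in[0,1]$ is fixed. Thus $\lambda=0$ is the
unpolarized preparation and $\lambda=1$ the fully polarized one. The initial
spin state ranges over $\Sigma$, the Bloch sphere without the stationary
excited state $\langle\sigma_1\rangle=-1$. Put
\[
\gamma_\infty=f(0)\Gamma(s)\cos\frac{\pi s}2,\qquad
a=\frac{\pi f(0)}{2\sin(\pi s/2)}\quad(s<2).
\]

We prove the following four statements about the limit $t\to\infty$.

\medskip\noindent
(1) $S(t)$ has a limit $S_\infty$, which is $0$ or, if $\kappa>1$, possibly
$\pm\sqrt{1-\kappa^{-2}}$. For $\kappa\neq1$ and all $s>0$,
\begin{equation}
S(t)-S_\infty=\chi_\infty(\mu-S_\infty)\gamma_\infty t^{-s}+o(t^{-s}).
\label{r1}
\end{equation}
Here $\chi_\infty=1/(1-\kappa)$ if $S_\infty=0$, and
$\chi_\infty=1/(\kappa^3-\kappa)$ otherwise. If the coefficient of $t^{-s}$
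vanishes, then $S-S_\infty=O(t^{-1-s})$.

\medskip\noindent
(2) For $\kappa=1$, $0<s<2$ and every initial state,
\begin{equation}
t^{s/3}S(t)\to(2\mu\gamma_\infty)^{1/3}.\label{r2}
\end{equation}

\noindent
(3) Let $\kappa=1$, and let either $\lambda=0$ and $s<1$, or $s=1$. Outside a
closed subset of $\Sigma$ of zero area,
\begin{equation}
S(t)\sim\begin{cases}
C\,t^{s-1}\ \text{ with some } C\neq0,&0<s<\frac23,\\[1mm]
\pm\big[a\Gamma(\frac23)\big]^{1/2}\,t^{-1/3}(\ln t)^{-1/2},&s=\frac23,\\[1mm]
\pm\big[-2a\,\Gamma(1-\frac s2)/\Gamma(1-\frac{3s}2)\big]^{1/2}\,t^{-s/2},
&\frac23<s\le1 .
\end{cases}\label{r3}
\end{equation}

\noindent
(4) Let $\kappa=1$, and let either $\lambda=0$ and $s>2$, or $s\ge3$. Outside
a closed subset of $\Sigma$ of zero area, $S$ oscillates forever, with
envelope
\begin{equation}
\cA(t)\equiv(S^4+4m\dot S^2)^{1/4}\sim[(s-1)d_s\,t]^{-1/(s-1)}.\label{r4}
\end{equation}
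The constants are
\[
m=1+\int_0^\infty\frac{\rho\,d\omega}{\omega^2},\qquad
d_s=\frac{\pi f(0)}{(2m)^{(s+1)/2}}\sum_n|\nu_n|^{s+1}|g_n|^2,
\]
where $\sum_ng_ne^{i\nu_nr}$ is the Fourier series of the Jacobi function
${\rm cn}\,r$ of modulus $1/\sqrt2$.

\medskip
The critical laws (2)--(4) are the main result, and to our knowledge they are
new. The convergence in (1) is a preliminary, obtained by the known method of
\cite{St,KSK}. At $\kappa=1$ three ranges are not settled. For $\mu=0$ and
$1<s<2$ we prove only $S=O(t^{-s/2})$. For $s=2$, and for $\mu\ne0$ with
$2<s<3$, we prove only convergence.

\section{Ground State}

The Hamiltonian and the spectral density are
\[
\hat H=-\frac{\sigma_1}2+\frac{q_0}2\sigma_3\sum_jc_jx_j
+\frac12\sum_j\Big(\frac{p_j^2}{m_j}+m_j\omega_j^2x_j^2\Big),\qquad
J=\frac\pi2\sum_j\frac{c_j^2}{m_j\omega_j}\delta(\omega-\omega_j).
\]
The oscillators obey $m_j\ddot x_j+m_j\omega_j^2x_j=-q_0c_jS/2$ and start at
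rest from $x_j=-q_0c_j\mu/(2m_j\omega_j^2)$. Let
$u=\langle\sigma_1\rangle$, $v=-\langle\sigma_2\rangle$ and
$b=-q_0\sum c_jx_j$. Solving for the oscillators gives, for a continuous bath,
\begin{equation}
\dot u=-bv,\qquad\dot v=bu-S,\qquad\dot S=v,\qquad b=\mu\gamma+K*S,\label{eom}
\end{equation}
where $\gamma(t)=\int_0^\infty\rho\cos\omega t\,d\omega$ and $K=-\dot\gamma$.
Since $u^2+v^2+S^2=1$, Picard iteration gives a unique global solution. On
finite time intervals it is analytic in the initial state $x=(u_0,v_0,S_0)$.

Functions given for $t\ge0$ are extended by zero, and a hat denotes the
Laplace transform. We write $X_\nu$ for the space with norm
$\|g\|_\nu=\sup(1+|t|)^\nu|g(t)|$. The endpoint expansion of Fourier integrals
\cite{Er} gives, for every $k\ge0$,
\begin{equation}
\gamma^{(k)}(t)=(\gamma_\infty t^{-s})^{(k)}+O(t^{-1-s-k}).\label{ker}
\end{equation}
Moreover $\int K=\kappa$ and
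${\rm Im}\,\hat K(i\xi)=-\frac\pi2\xi\rho(|\xi|)$, which is nonzero for real
$\xi\ne0$.

Define $W=-u-\kappa S^2/2$ and $R=\kappa S-b$, so that $\dot W=-Rv$. For
$t\ge T\ge0$, integration by parts gives
$R=\int_T^t\gamma(t-\tau)v(\tau)d\tau+F_T(t)$, with
\[
F_T(t)=\gamma(t-T)S(T)-\mu\gamma(t)-\int_0^TK(t-\tau)S(\tau)d\tau .
\]
Hence
\begin{equation}
W(t)+\frac12\int_0^\infty\rho\,\Big|\int_T^te^{i\omega\tau}v\,d\tau\Big|^2d\omega
=W(T)-\int_T^tF_Tv\,d\tau.\label{en}
\end{equation}
For $T=0$, completing the square turns this into energy conservation:
\begin{equation}
W(t)+\frac12\int_0^\infty\rho\,\Big|S_0-\mu+\int_0^te^{i\omega\tau}v\,d\tau\Big|^2d\omega
=W(0)+\frac\kappa2(S_0-\mu)^2\le-u_0<1.\label{en0}
\end{equation}

Let $\phi$ be a Schwartz function whose Fourier transform has compact support
away from 0. Since $\rho>0$, eq.~(\ref{en0}), Plancherel's theorem and Fatou's
lemma give $\phi*v\in L^2$. This function is uniformly continuous, so it tends
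to zero. Every limit of late translates of $v$ therefore has spectrum in
$\{0\}$ and is constant. The constant is zero because $S$ is bounded.

Thus $v\to0$. Then $R\to0$ because $K\in L^1$, and $\dot v\to0$ because
$\ddot v$ is bounded. Eq.~(\ref{eom}) now gives $S(\kappa u-1)\to0$. The limit
set is finite and connected, so the solution converges. The state $u=-1$ has
$W=1$ and is excluded by (\ref{en0}). The remaining limits are
\[
(u_\infty,S_\infty)=(1,0),\qquad
(u_\infty,S_\infty)=\big(\kappa^{-1},\pm\sqrt{1-\kappa^{-2}}\big)\quad(\kappa>1).
\]
The first minimizes $W$ for $\kappa\le1$. The other two minimize $W$ for
$\kappa>1$ and are the localized ground states of \cite{GW}.

\section{Stability}

By (\ref{en0}), $W$ never exceeds its initial value by more than
$\kappa(S_0-\mu)^2/2$. The ground states are strict minima of $W$, so they are
stable under the exact dynamics. We now examine how the limit is approached.

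\medskip\noindent
(1) {\em The case $\kappa\ne1$.} We use Wiener's lemma in $X_\nu$, $\nu>1$: if
$g\in X_\nu$ and $1+\hat g$ has no zero on the imaginary axis, then
$(1+\hat g)^{-1}-1$ is the transform of an element of $X_\nu$. The same holds
for functions on $t\ge0$, with the closed right half-plane in place of the
axis. Indeed, as in \cite{Br}, the inequality
$\|g*g\|_\nu\le C\|g\|_\nu\|g\|_{L^1}$ bounds the spectral radius by the $L^1$
norm, so $X_\nu$ and $L^1$ have the same characters.

Let $z$ be a smooth function that vanishes for $t\le0$ and equals
$S-S_\infty$ for $t\ge1$. We expand $u=(1-S^2-v^2)^{1/2}$ at late times in
$\ddot S+S=ub$ and find
\[
{\cal L}z\equiv\ddot z+u_\infty^{-2}z-u_\infty K*z
=u_\infty(\mu-S_\infty)\gamma+n+O\big((1+|t|)^{-1-s}\big).
\]
Here $|n|\le C\zeta(\zeta+|b-\kappa S_\infty|)=o(\zeta)$, with
$\zeta=|z|+|\dot z|$.

The symbol of ${\cal L}$ is not real for $\xi\neq0$, and at $\xi=0$ it equals
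$u_\infty/\chi_\infty\ne0$. We factor out $\partial_t^2-1$ and apply Wiener's
lemma. This gives a two-sided Green function $g$ with $g,\dot g\in X_{1+s}$
and $\int g=\chi_\infty/u_\infty$. Since $z$ is bounded, $z=g*{\cal L}z$.
Therefore, for every $\epsilon>0$,
\[
\zeta\le C_\epsilon(1+|t|)^{-\nu}+\epsilon\,(1+|t|)^{-1-s}*\zeta .
\]
Here $\nu=s$, and we may take $\nu=1+s$ if $(\mu-S_\infty)\gamma_\infty=0$. The
convolution is bounded on $L^\infty$ and on $X_\nu$, so iteration gives
$\zeta\in X_\nu$. Then $n=o(t^{-s})$, and dominated convergence in
$z=g*{\cal L}z$ proves (\ref{r1}).

\medskip\noindent
(2) {\em The case $\kappa=1$.} Now $W+1=\frac12[(1-u)^2+v^2]$. After
integration by parts, the last term of (\ref{en}) is bounded by
\[
2\int_T^\infty|\dot F_T|\,dt\le
C\Big[|S(T)|+T^{-s}+\int_0^T(1+T-\tau)^{-1-s}|S(\tau)|d\tau\Big].
\]
For a given $x$, both this bound and $W(T)+1$ are small when $T$ is large. For
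fixed $T$ both are continuous in $x$. Hence $(u,v,S)\to(1,0,0)$ uniformly on
every compact set $\cC\subset\Sigma$.

From now on $\kappa=1$. Estimates are uniform on $\cC$ unless a single
solution is specified, and ``late'' times are large enough that $u\ge1/2$.

\section{Equation of Motion at the Threshold}

Eq.~(\ref{eom}) gives, for $t>0$,
\begin{equation}
PS\equiv\ddot S+S-K*S=Q,\qquad Q=\mu\gamma-N,\qquad N=(1-u)b.\label{P}
\end{equation}
At late times we also have $N=(u^{-1}-1)(S+\ddot S)$. With
$\gamma_1=\int_0^t\gamma$, the symbol of $P$ is
$P(p)=p^2+p\hat\gamma=p^2(1+\hat\gamma_1)$. Its only zero in
${\rm Re}\,p\ge0$ is $p=0$, because ${\rm Re}\,(P/p)>0$ in the open half-plane
and ${\rm Im}\,P(i\xi)=\frac\pi2\xi\rho(|\xi|)$. Let $\hat G=1/P$. Then $G$ is
smooth on $[0,\infty)$, $G(0)=0$, $\dot G(0)=1$, and
\begin{equation}
S=S_0\dot G+v_0G+G*Q.\label{duh}
\end{equation}

In the rest of this section $0<s<2$. Let $D^s$ be the causal operator with
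symbol $p^s$. Away from the origin its kernel is $r^{-1-s}/\Gamma(-s)$. The
function
\[
h(t)=\gamma_1(t)-\frac{a\,t^{1-s}}{\Gamma(2-s)}
=\int_0^\infty\omega^{s-2}[f(\omega)-f(0)]\sin\omega t\,d\omega
\]
is locally integrable and tends to zero. By (\ref{ker}),
$h^{(k)}=O(t^{-s-k})$. We have
\begin{equation}
PS=aD^sS+\ddot S+\partial_t^2(h*S).\label{split}
\end{equation}
Decomposing $h$ into dyadic pieces for small $p$, and using
$(\partial_tt)^kK\in L^1$ for large $p$, we obtain in ${\rm Re}\,p\ge0$
\begin{equation}
\begin{aligned}
\partial_p^k(P-ap^s)&=O(|p|^{1+s/2-k}),&&|p|\le1,\\
\partial_p^k(P-p^2)&=O(|p|^{-k}),&&|p|\ge1.
\end{aligned}\label{sym}
\end{equation}

Put $\beta=s/2$ if $\lambda=0$ or $s=1$, and $\beta=s/3$ otherwise. In both
cases $\mu\gamma^{(k)}=O(t^{-3\beta-k})$. We shall bound $S$ by combining a
rescaling with a Liouville theorem, a strategy known from semilinear elliptic
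equations \cite{GS}.

\medskip\noindent
(1) {\em Regularity.} Suppose that $t_0$ is large and
\begin{equation}
t_0^{-\beta}\le A\le1,\qquad
|S(t)|+|v(t)|\le C_0A\max\{1,(t_0/t)^\beta\}\quad(t>0).\label{maj}
\end{equation}
We claim that, with $\ell=A^{-2/s}\in[1,t_0]$,
\begin{equation}
|S^{(k)}(t)|\le C_kA\ell^{-k}\qquad(t\ge t_0/2).\label{reg}
\end{equation}

Fix $t'\ge t_0/2$. Put $y(r)=S(t'+\ell r)/A$, $K_\ell(r)=\ell K(\ell r)$ and
$P_\ell(p)=\ell^sP(p/\ell)$. Let $z=\chi y$, where $\chi$ is a smooth cutoff
supported in $|r|<1/4$ and equal to 1 for $|r|\le3/16$. On $I=(-1/8,1/8)$,
eq.~(\ref{P}) reads
\begin{equation}
P_\ell z=e-A^{-2}(1-u)(K_\ell*z+A^2e),\qquad
e=\ell^sK_\ell*(y-z)+A^{-3}\mu\gamma.\label{loc}
\end{equation}
The function $e$ is bounded in every $C^k(I)$. Indeed,
$\ell^s|K_\ell^{(k)}(r)|\le C_kr^{-1-s-k}$, and $y$ is bounded at times later
than $t_0/4$. Earlier times contribute $O((\ell/t_0)^s)$ because $\beta<1$.
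The factor $A^{-2}(1-u)$ is a uniformly smooth function of the bounded
quantities $z$ and $z'/\ell$. The kernels $K_\ell$ are bounded in $L^1$ and
uniformly smooth off the origin. So the right side of (\ref{loc}) is bounded
in each local H\"older space on $I$ in which $z$ and $z'/\ell$ are bounded.

By (\ref{sym}) and the absence of zeros,
$|P_\ell(i\xi)|\asymp|\xi|^s+\ell^{s-2}\xi^2$. For $|\xi|\ge1$, both
$1/P_\ell$ and $\xi/(\ell P_\ell)$ are therefore symbols of order
$-\min(s,1)$, uniformly in $\ell$. Also $P_\ell z$ is bounded in
$H^{-2}(\mathbb R)$. A multiplier of order $-d$ is pseudolocal and raises
local H\"older--Zygmund regularity by $d$ \cite{Ta}. Thus $z$ and $z'/\ell$
gain $\min(s,1)$ derivatives over the right side of (\ref{loc}). Iteration
proves (\ref{reg}).

\medskip\noindent
(2) {\em A Liouville theorem.} Let $y$ be bounded on $\mathbb R$ with all its
derivatives, and suppose that
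\begin{equation}
aD^sy+\tfrac12y^3=c.\label{lim}
\end{equation}
We claim that $y\equiv(2c)^{1/3}$.

Let $w=y'1_{[T_1,T_2]}$. On $(T_1,T_2)$ we have $D^sy=D^{s-1}w+F$, where
\[
F(t)=\frac1{\Gamma(-s)}\int_0^\infty(t-T_1+r)^{-1-s}[y(T_1-r)-y(T_1)]\,dr
\]
and $F=0$ if $s=1$. Multiplying (\ref{lim}) by $w$ and integrating gives
\[
\Big[\frac{y^4}8-cy\Big]_{T_1}^{T_2}
+\frac{a\sin(\pi s/2)}{2\pi}\int|\xi|^{s-1}|\hat w(i\xi)|^2d\xi=-a\int Fw .
\]
Since $y'$ and $y$ are bounded, the right side is at most
\begin{equation}
C\int_0^\infty\min(r^{-s},r^{-1-s})\,|y(T_1-r)-y(T_1)|\,dr\label{bd}
\end{equation}
in absolute value. This is bounded independently of $T_1$ and $T_2$.

The argument following (\ref{en0}) now shows that $y'\to0$ at $\pm\infty$.
Then $D^sy\to0$, so $y\to(2c)^{1/3}$ at both ends. As $T_1\to-\infty$ and
$T_2\to\infty$, the boundary term and (\ref{bd}) both vanish. Hence
$\phi*y'=0$ for all $\phi$ as in section 2, and $y$ is constant.

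\medskip\noindent
(3) {\em Passage to the limit.} Take a sequence of solutions and of pairs
$(t_0,A)$ satisfying (\ref{maj}), with $A\to0$, $\ell/t_0\to0$ and
$\mu\gamma(t_0)/A^3\to c$. By (\ref{reg}), a subsequence of
$S(t_0+\ell r)/A$ converges locally, with all derivatives, to a function $y$
as in step (2).

To identify its equation, cut off smoothly near any given point. On the near
part use $P_\ell(i\xi)\to a(i\xi)^s$. On the far part use
$-\ell^sK_\ell(r)\to ar^{-1-s}/\Gamma(-s)$ and dominated convergence. Times
before $t_0/2$ contribute only $O((\ell/t_0)^s)$. Since
$A^{-3}Q\to c-y^3/2$, the limit solves (\ref{lim}). Therefore
\begin{equation}
S(t_0)/A\to(2c)^{1/3},\qquad v(t_0)/A\to0.\label{blow}
\end{equation}

We deduce that $\zeta=|S|+|v|$ obeys $\zeta\le Ct^{-\beta}$ on $\cC$.
Otherwise there are solutions and times $\tau$ with
$\tau^\beta\zeta(\tau)\to\infty$. Let $t_0$ maximize
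$\min(t,\tau)^\beta\zeta(t)$ and put $A=\zeta(t_0)$. Then $t_0^\beta A\to\infty$,
so $t_0\to\infty$, and $A\to0$ by section 3. Condition (\ref{maj}) holds,
$\ell/t_0\to0$ and $c=0$. Now (\ref{blow}) contradicts $\zeta(t_0)=A$.

If $\beta=s/3$, we may therefore take $A=t_0^{-s/3}$ for arbitrary
$t_0\to\infty$. Then $\ell=t_0^{2/3}$ and $c=\mu\gamma_\infty$, and
(\ref{blow}) is the law (\ref{r2}). If $\beta=s/2$, we take $A=t_0^{-s/2}$ in
(\ref{reg}) and obtain
\begin{equation}
|S^{(k)}(t)|\le C_k(1+t)^{-s/2-k}.\label{der}
\end{equation}
In this case $\mu\gamma_\infty=0$, so (\ref{r2}) holds again.

\section{Ohmic and Sub-Ohmic Baths}

We now assume the hypotheses of statement (3), so that (\ref{der}) holds. It
gives $N=S^3/2+O(t^{-5s/2})$. Splitting the convolution smoothly near $t/2$
gives $\partial_t^2(h*S)=O(t^{-1-s})$. Also $\mu\gamma=O(t^{-2})$. By
(\ref{split}),
\begin{equation}
aD^sS+\tfrac12S^3=O(t^{-2s}).\label{red}
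\end{equation}

\noindent
(1) {\em The self-similar regime.} Put $y(\tau)=e^{s\tau/2}S(e^\tau)$, which is
bounded on $\mathbb R$ with all derivatives. For $s<1$, eq.~(\ref{red})
becomes
\[
V'(y)+a\int_0^\infty M(r)[y(\tau)-y(\tau-r)]\,dr=O(e^{-s\tau/2}),
\]
where
\[
V(y)=\frac{a\,\Gamma(1-s/2)}{2\Gamma(1-3s/2)}\,y^2+\frac{y^4}8,\qquad
M(r)=\frac s{\Gamma(1-s)}\frac{e^{-(1-s/2)r}}{(1-e^{-r})^{1+s}} .
\]
The kernel $M$ is decreasing. We use a functional of Levin's type \cite{Lv}:
\[
\Phi=V(y)+\frac a2\int_0^\infty M\,[y(\tau)-y(\tau-r)]^2dr,\qquad
\cD=\frac a2\int_0^\infty|M'|\,[y(\tau)-y(\tau-r)]^2dr .
\]
For $s=1$ the equation is $V'(y)+ay'=O(e^{-\tau/2})$, and we take $\Phi=V(y)$
and $\cD=ay'^2$.

An integration by parts in $r$ gives $\Phi'=-\cD+O(e^{-s\tau/2})$. Hence
$\tilde\Phi=\Phi+Ce^{-s\tau/2}$ satisfies $\tilde\Phi'\le-\cD$ for a suitable
$C$. The function $\cD$ is integrable and uniformly Lipschitz, so $\cD\to0$.
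Since $M\le C|M'|$ and $M^2/|M'|$ is integrable,
\begin{equation}
0\le\Phi-V(y)\le C\cD,\qquad|V'(y)|\le C\cD^{1/2}+Ce^{-s\tau/2}.\label{ly}
\end{equation}
Thus $y$ converges to a critical point of $V$. Nonzero critical points exist
only for $s>2/3$, and they give the third line of (\ref{r3}).

\medskip\noindent
(2) {\em Solutions with $y\to0$.} By (\ref{sym}), the $k$-th derivative of
$1/P-1/(ap^s)$ is $O(|p|^{-s/2-k})$. Dyadic Fourier inversion gives
\[
G\sim gt^{s-1},\qquad g=\frac1{a\Gamma(s)},\qquad|G^{(k)}|\le C_k(1+t)^{s-1-k}.
\]
Fix $\theta$ with $\max(s/2,1-s)<\theta<1$, and put $\Pi(t)=v_0+\int_0^tQ$.
Eq.~(\ref{duh}) becomes
\begin{equation}
S=G\Pi+S_0\dot G+\int_0^t[G(t-r)-G(t)]Q(r)\,dr.\label{mom}
\end{equation}
Splitting at $r=t/2$ bounds the integral by
$Ct^{-\theta}\sup_{r\le t}(1+r)^{\theta+s}|Q(r)|$. From (\ref{der}),
\begin{equation}
|Q(t)|\le C\,y(\ln t)^2\,t^{-s}|S(t)|+Ct^{-2}.\label{Qb}
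\end{equation}

Consider a single solution with $y\to0$, and suppose that
$Y(t)=\sup_{r\le t}(1+r)^\theta|S(r)|$ is unbounded. Put
$\nu=\theta+s-1>0$ and $w=gt^\nu\Pi$. Eqs.~(\ref{mom}) and (\ref{Qb}) give
\[
t^\theta S=w+o(Y),\qquad t\dot w=\nu w+o(Y).
\]
The first relation implies $Y(t)\sim\sup_{r\le t}|w(r)|$.

Call $t$ a {\em record time} of a function if its maximum over $[0,t]$ is
attained at $t$. The function $|w|$ has arbitrarily late record times. At each
late one its derivative is positive, by the second relation. So all
sufficiently late times are record times. It follows that $S\sim G\Pi$ and
$t\dot w/w\to\nu$.

In particular $|S|=t^{s-1+o(1)}$. By (\ref{der}), $v$ and $\ddot S$ are then
$o(S)$, and also $\mu\gamma=o(S^3)$. Hence
$\dot\Pi=Q\sim-\frac12G^3\Pi^3$, that is,
\[
\frac d{dt}\Pi^{-2}\sim g^3t^{3s-3}.
\]
For $s<2/3$, $\Pi$ has a nonzero limit, which gives the first line of
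(\ref{r3}). For $s=2/3$, $\Pi^{-2}\sim g^3\ln t$, which gives the second line.
For $s>2/3$ we would get $|S|\asymp t^{-s/2}$, contrary to $y\to0$.

We conclude that every solution either obeys (\ref{r3}) or lies in $X_\theta$.
Section 7 shows that the second alternative is exceptional.

\section{Super-Ohmic Baths}

We next assume the hypotheses of statement (4). Put $s'=s$ if $\lambda=0$ or
$s=3$, and $s'=s-1$ otherwise. Then $s'>2$ and
$\mu\gamma^{(k)}=O(t^{-1-s'-k})$. In this section we fix
\[
\alpha=\frac1{s-1},\qquad\delta=\min(s-2,\tfrac12),\qquad
\frac1{1+\delta}<\beta<1,\qquad1<\theta<\frac{s'}2 .
\]
Note that $\beta>\alpha$.

Now $\gamma_1\in X_{s-1}$ and $\int\gamma_1=m-1$. Wiener's lemma gives
$\ddot G\in X_{s-1}$ and $1+\int\ddot G=1/m$. The operator $g\mapsto(tg)'$ is
a derivation for convolution, and all its powers map $\gamma_1$ into
$X_{s-1}$. Hence $G^{(k+2)}=O(t^{1-s-k})$ for all $k\ge0$.

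\medskip\noindent
(1) {\em The local equation.} Let $\chi$ be smooth, equal to 1 on $[0,1/4]$ and
zero beyond $1/2$. Then
\begin{equation}
\begin{aligned}
S^{(k+2)}(t)&=Q^{(k)}(t)+\int_0^{t/2}\chi(r/t)\ddot G(r)Q^{(k)}(t-r)dr+O(t^{-k}E),\\
b^{(k)}(t)&=\int_0^{t/2}\chi(r/t)K(r)S^{(k)}(t-r)dr+O(t^{-k}E),
\end{aligned}\label{rep}
\end{equation}
where $E=t^{-1-s}\int_0^t|S|+t^{-1-s'}$. For the first line, write
$\ddot S=PS+\ddot G*PS$ as distributions on $\mathbb R$. In the part containing
$1-\chi$, move $P=\partial_t^2(1+\gamma_1*)$ and all derivatives onto the
kernel. The second line follows in the same way from (\ref{eom}).

Suppose that $\cA\le A\le C$ on $[t/4,t]$, so that $|S|\le A$ and
$|v|\le A^2$ there. On $[t/2,t]$ we then have $b=S+O(A^2+At^{-s}+E)$ and
$Q=-S^3/2+O(A^4+A^3t^{-s}+E)$. We insert this and
$|S^3(t-r)-S^3(t)|\le CA^3\min(1,Ar)$ into (\ref{rep}). At time $t$ this gives
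\begin{equation}
m\ddot S+\tfrac12S^3=O\big(A^3(A^\delta+t^{-\delta})+E\big).\label{duf}
\end{equation}

\noindent
(2) {\em The energy loss.} Let
$A=A(t)=\sup_{r\le t}(r/t)^\beta\cA(r)$, which tends to zero by section 3.
Assume that $A\ge t^{-\beta}$. We show that, for $t/2\le T_1<T_2\le t$ and
$t\to\infty$,
\begin{equation}
\cA^4(T_2)-\cA^4(T_1)=-4d_s\int_{T_1}^{T_2}\cA^{s+3}dr
+o\big(A^4+(T_2-T_1)A^{s+3}\big).\label{av}
\end{equation}

We have $1/t=o(A)$ and $\int_0^t|S|\le CAt$, so $E=o(A^3)$. Eq.~(\ref{duf}) and
induction on $k$ in (\ref{rep}) give, on $[ct,t]$ for any fixed $c>0$,
\begin{equation}
|S^{(k)}|\le C_kA^{1+k},\qquad m\ddot S+\tfrac12S^3=o(A^3).\label{sm}
\end{equation}
The energy ${\cal E}=\frac12(1-u)^2+\frac12mv^2=\cA^4/8+O(\cA^6)$ satisfies
\[
\dot{\cal E}=-vR_1,\qquad R_1=R-(m-1)\ddot S=-N-m\ddot S=o(A^3).
\]
Intervals of length $O(1/A)$ thus change ${\cal E}$ by $o(A^4)$, and we may
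assume $T_2-T_1>3/A$.

Let $z$ be $S$ times a cutoff on the scale $1/A$, supported in $[T_1,T_2]$ and
equal to 1 on $[T_1+1/A,T_2-1/A]$. Put
\[
R_z(t')=(z-K*z-(m-1)\ddot z)(t')
=\int_0^\infty\gamma_1(r)[\ddot z(t'-r)-\ddot z(t')]dr=o(A^3).
\]
For $T_1+2/A\le t'\le T_2-1/A$,
\[
R_1-R_z=-\mu\gamma-K*(S-z)=O\big(t^{-1-s'}+A(t'-T_1)^{-s}\big).
\]
Multiplied by $v=O(A^2)$ and integrated, this is
$O(A^2t^{-s'}+A^{s+2})=o(A^4)$. Plancherel's theorem therefore gives
\[
{\cal E}(T_2)-{\cal E}(T_1)=-\int\dot zR_z+o(A^4)=-\int z\Lambda z+o(A^4),
\]
where $\Lambda$ is the Fourier multiplier $\frac\pi2|\xi|^{s+1}f(|\xi|)$.

On the time scale $1/A$, the symbol of $A^{-s-1}\Lambda$ is
$\frac\pi2|\xi|^{s+1}f(A|\xi|)$. Divided by a high power of $1+\xi^2$, it
converges in $H^1$, so the corresponding kernel converges in $L^1$. By
(\ref{sm}), $z\Lambda z=O(A^{s+3})$, and on locally uniform limits the rescaled
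operator acts as the multiplier $\Lambda_0=\frac\pi2f(0)|\xi|^{s+1}$.

We discard the times within $A^{-1-\delta/2}$ of $T_1$ or $T_2$, at a cost
$o(A^4)$. Around any remaining times $t'$, every limit of $z(t'+r/A)/A$ solves
$my''+y^3/2=0$. Hence
\[
y=\epsilon\,{\rm cn}(\epsilon r/\sqrt{2m}+r_0),\qquad
\epsilon=\lim\cA(t')/A\le2 .
\]
The mean of $y\Lambda_0y$ over an interval of length $n$ is
$\frac12d_s\epsilon^{s+3}+O(1/n)$. We sum over windows of length $n/A$ and let
first $t$ and then $n$ tend to infinity. This proves (\ref{av}).

\medskip\noindent
(3) {\em The envelope.} First, $t^\alpha\cA$ is bounded on $\cC$. Otherwise we
choose solutions and record times $t$ at which it tends to infinity. There
$A=\cA(t)$ and $A^{1-s}=o(t)$. On $[t-A^{1-s},t]$ the record property gives
$\cA\le(1+o(1))A$, and (\ref{av}) gives $\cA\ge(1-o(1))A$. But then (\ref{av})
gives $\cA^4=(1+4d_s+o(1))A^4$ at the left endpoint, a contradiction.

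Consequently $\psi(t)=\cA^{1-s}/t$ has a lower bound $\psi_{\min}>0$, and the
error in (\ref{av}) is $o(A^4)$. Put $\psi_*=(s-1)d_s$,
$C_2=\max(1,2\psi_*/\psi_{\min})$ and $C_1=4C_2^\alpha$.

Suppose that $t^\beta\cA$ has a record time $t_0\ge T$ with value at least 1,
where $T$ is large and depends only on $\cC$. Let $t_j=2^jt_0$. We prove
$A(t_j)\le C_1\cA(t_j)$ by induction, the case $j=0$ being clear.

If the bound holds up to $j$, then (\ref{av}) gives $A(t_{j+1})\le2A(t_j)$,
and then $\cA\le2\cA(t_j)$ on $[t_j,t_{j+1}]$. Gronwall's inequality compares
(\ref{av}) with $\dot\cA=-d_s\cA^s$ and yields, on this interval,
\begin{equation}
t\psi(t)=[t_j\psi(t_j)+(t-t_j)\psi_*](1+o(1)).\label{rec}
\end{equation}
For $T$ large, it follows that $\psi(t_{j+1})\le\max(\psi(t_j),2\psi_*)$. Hence
$\psi(t_{j+1})\le C_2\psi(t_i)$ for all $i\le j$. This gives
$t^\alpha\cA(t)\le C_1t_{j+1}^\alpha\cA(t_{j+1})$ on $[t_0,t_{j+1}]$. Since
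$\beta>\alpha$ and $t_0$ is a record time, the induction closes.

Eq.~(\ref{rec}) now holds for all $j$ and implies $\psi\to\psi_*$. This is
(\ref{r4}). By (\ref{sm}), $S/\cA$ is locally asymptotic to a cn function, so
$\cA$ is the envelope of an unending oscillation.

\medskip\noindent
(4) {\em The remaining solutions.} If (\ref{r4}) fails, there is no such record
time. Then $\cA\le Ct^{-\beta}$, with $C$ depending only on $\cC$.

Suppose that $(1+t)^\theta\cA$ has a late record time $t$ with value at least
1. There $\int_0^t|S|\le C\cA t^\theta$, so $E\le C\cA^2t^{2\theta-1-s'}$.
Since $\cA^3\dot\cA=v(S^3+2m\ddot S)$, eq.~(\ref{duf}) gives
\[
t|\dot\cA|/\cA\le C\big(t^{1-\beta(1+\delta)}+t^{2\theta-s'}\big)<\beta/2 .
\]
Thus all later times are record times, and $\cA\ge ct^{-\beta/2}$. This is a
contradiction. Therefore $\|S\|_\theta+\|v\|_\theta$ is bounded, uniformly over
the states of $\cC$ for which (\ref{r4}) fails.

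\section{Exceptional Initial States}

Let $Z\subset\Sigma$ be the set where (\ref{r3}), respectively (\ref{r4}),
fails. By sections 5 and 6, $x\in Z$ if and only if $S\in X_\theta$. It remains
to show that $Z$ is closed and has zero area.

Put $\bar s=\min(s,2)$, so that $2\theta>\bar s$ and
$\mu\gamma\in X_{\theta+\bar s}$. For $s\le1$ define
\[
\cG Q=\int_0^\infty[G(t-r)-G(t)]Q(r)dr,\qquad
\Psi=v_0+\int_0^\infty Q,\qquad H=S_0\dot G .
\]
For $s>2$ define $H=0$ and
\[
\cG Q=\int_0^\infty[G(t-r)-G(t)+r\dot G(t)]Q(r)dr,\qquad
\Psi=\Big(v_0+\int_0^\infty Q,\ S_0-\int_0^\infty rQ\Big).
\]
We split the integrals at $r=t/2$ and use Taylor's formula for $r<t/2$. The
bounds on $G$ then show that $\cG$ and $\partial_t\cG$ map
$X_{\theta+\bar s}$ boundedly into $X_\theta$.

By (\ref{duh}), $S-H-\cG Q$ equals $\Psi G$ for $s\le1$ and
$\Psi_1G+\Psi_2\dot G$ for $s>2$. Such a function lies in $X_\theta$ only if
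$\Psi=0$. On $Z$ we have $Q\in X_{\theta+\bar s}$, and therefore
\begin{equation}
\Psi=0,\qquad S=H+\cG Q.\label{fp}
\end{equation}

\noindent
(1) {\em A uniform bound.} We claim that $\|S\|_\theta+\|v\|_\theta\le L$ on
$Z\cap\cC$. For $s>2$ this was shown in section 6.

For $s\le1$, the function $\tilde\Phi(\tau)$ is continuous in $x$ and decreases
to 0 on $Z$. It is therefore nonnegative on the closure of $Z\cap\cC$. Its
limit is always a critical value of $V$, and these are nonpositive. By Dini's
theorem, $\tilde\Phi\to0$ uniformly on that closure. Since
$\int_\tau^\infty\cD\le\tilde\Phi(\tau)$ and $\cD$ is uniformly Lipschitz,
$\cD\to0$ uniformly. By (\ref{ly}), $V(y)$ and $V'(y)$ tend to zero uniformly,
and so does $y$.

Eq.~(\ref{Qb}) now gives $\|Q\|_{\theta+s}\le\epsilon\|S\|_\theta+C_\epsilon$
for every $\epsilon>0$. Then (\ref{fp}) bounds $\|S\|_\theta$, and (\ref{der})
bounds $\|v\|_\theta$. The bound passes to limits in $x$, so $Z$ is closed.

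\medskip\noindent
(2) {\em $Z$ is locally an analytic zero set.} We use the Lyapunov--Perron
method. Let $x_0\in Z$, let $\cC$ be a compact neighborhood of $x_0$, and take
$T$ large. Consider $x$ so close to $x_0$ that the true solution obeys the
bound of step (1) on $[0,T]$, with $L+1$ in place of $L$.

Take $z\in C^1[T,\infty)$ with $\|z\|_\theta+\|\dot z\|_\theta<L+1$. Let $S$ be
the true solution before $T$ and $z$ afterwards. Define $Q$ by (\ref{P}), with
$b=\mu\gamma+K*S$ and with $u=(1-z^2-\dot z^2)^{1/2}$ for $t\ge T$. Then
$Q\in X_{\theta+\bar s}$ is real analytic in $(x,z)$. Since $N$ is cubic, the
derivative of $Q$ in $z$ has norm $O(T^{\bar s-2\theta})$.

For large $T$, the map $z\mapsto(H+\cG Q)|_{[T,\infty)}$ thus has Lipschitz
constant at most $1/2$ on the ball. It has a fixed point at $x=x_0$. By the
analytic implicit function theorem, it has a fixed point depending analytically
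on $x$ near $x_0$, and this fixed point is unique in the ball. This defines an
analytic function $\Psi(x)$.

If $x\in Z$, then step (1) and (\ref{fp}) identify the true solution with this
fixed point, so $\Psi(x)=0$. Conversely, if $\Psi(x)=0$, the composite function
$S$ satisfies (\ref{duh}) for all $t\ge0$. It is then the true solution, and
$x\in Z$. Hence $Z=\{\Psi=0\}$ near $x_0$.

\medskip\noindent
(3) {\em $Z$ has zero area.} Take $x_0=(1,0,0)$ and
$x=(\sqrt{1-\epsilon^2},\epsilon,0)$. Here $\mu=0$, the fixed point is
$O(\epsilon)$, and $Q=O(\epsilon^3)$ in $X_{\theta+\bar s}$. So
$v_0+\int Q=\epsilon+O(\epsilon^3)\ne0$ for small $\epsilon\ne0$, and
$Z\ne\Sigma$.

By analyticity, the interior of $Z$ is both open and closed in the connected
set $\Sigma$, so it is empty. No local function $\Psi$ vanishes identically,
and $Z$ has zero area. This completes the proof of statements (3) and (4).

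\medskip
To sum up, the relaxation at the threshold found in \cite{GW} depends both on
the spectral exponent and on how the bath was prepared. For the Ohmic bath
$J\simeq\eta\omega$ considered there, almost every state obeys, in the original
units,
\[
S(t)\sim\pm\Big(\frac{\eta q_0^2}{2\hbar\Delta\,t}\Big)^{1/2},
\]
whatever the shape of the cutoff and the value of $\lambda$. The exponent $s/2$
suggested by dimensional analysis fails for an unpolarized bath with $s<2/3$,
and for a polarized bath with $s<2$, $s\neq1$. For $1<s<2$ we have
$\gamma_\infty<0$, so a polarized bath finally drives the population to the
side opposite to its preparation. The three ranges named in section 1, and the
effect of thermal noise, are left for further work.

\begin{thebibliography}{99}
\bibitem{Le} A. J. Leggett {\em et al.}, Rev. Mod. Phys. {\bf59} (1987) 1.
\bibitem{GW} M.-L. Ge and L. Wang, Quasiclassical approach to two-level
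systems with dissipation, arXiv:cond-mat/9509083.
\bibitem{GR} T. Goudon and S. Rota Nodari, A simple testbed for stability
analysis of quantum dissipative systems, arXiv:2311.17782.
\bibitem{BCG} J. Bonart, L. F. Cugliandolo and A. Gambassi, arXiv:1109.4107;
P. Gagel, P. P. Orth and J. Schmalian, Phys. Rev. Lett. {\bf113} (2014) 220401;
R. Lundgren, A. V. Gorshkov and M. F. Maghrebi, arXiv:1910.04319.
\bibitem{VZ} V. Vergara and R. Zacher, SIAM J. Math. Anal. {\bf47} (2015) 210,
arXiv:1310.0209, Theorem 7.1.
\bibitem{HO} J. B. Keller and W. E. Olmstead, Quart. Appl. Math. {\bf29} (1972)
559; R. A. Handelsman and W. E. Olmstead, SIAM J. Appl. Math. {\bf22} (1972) 373.
\bibitem{St} O. J. Staffans, Trans. Amer. Math. Soc. {\bf218} (1976) 219.
\bibitem{KSK} A. Komech, H. Spohn and M. Kunze, Comm. Partial Differential
Equations {\bf22} (1997) 307.
\bibitem{Er} A. Erd\'elyi, {\em Asymptotic Expansions} (Dover, 1956), section 2.8.
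\bibitem{Br} L. H. Brandenburg, J. Math. Anal. Appl. {\bf50} (1975) 489.
\bibitem{GS} B. Gidas and J. Spruck, Comm. Partial Differential Equations
{\bf6} (1981) 883; P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Duke Math. J.
{\bf139} (2007) 555.
\bibitem{Ta} M. E. Taylor, {\em Partial Differential Equations III}
(Springer, 1996), chapter 13.
\bibitem{Lv} J. J. Levin, Proc. Amer. Math. Soc. {\bf14} (1963) 534.
\end{thebibliography}

\end{document}
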